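\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rg}{\mathcal{R}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proof}{\vskip 3mm\noindent{\bf Proof:}\hskip10pt}
\newcommand{\cq}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf BROWNIAN AND STABLE TREES\\ CONDITIONED TO STAY IN A CONE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Brownian motion in $\R^d$ indexed by a stable tree of index $\gamma\in(1,2]$ and of mass one. For an arbitrary connected open cone, we find the exact asymptotics of the probability that the tree stays in the cone when its root tends to the apex, and we prove that the conditioned laws converge. The decay exponent $p$ is given by a Schr\"odinger eigenvalue on the sphere. For the half-line we compute the constant, and we identify the limit with the unconditioned tree re-rooted at its minimum. The case $d=1$, $\gamma=2$ is a theorem of Le Gall and Weill. In a general cone, we show that the conditioned tree is a weighted re-rooting of the unconditioned one if $p<2\gamma/(\gamma-1)$, and that no such representation exists if $p>2\gamma/(\gamma-1)$. At the critical exponent, half-spaces are the only Lipschitz cones for which it exists.
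\end{abstract}

\section{Introduction}

This paper deals with a tree of Brownian paths that has a fixed total mass, starts from the apex of a cone and is conditioned to remain in that cone. When the genealogy is the Continuum Random Tree and the cone is a half-line, this object was constructed by Le Gall and Weill \cite{LGW}. They proved that the tree stays above $-\vep$ with probability equivalent to $2\vep^4/21$, that the conditioned laws converge as $\vep\to0$, and that the limit is the unconditioned tree re-rooted at its minimum. We extend the first two results to every dimension, every cone and every stable tree, and we study when the third one survives.

Let us describe the unconditioned trees. Fix $\gamma\in(1,2]$ and $b>0$, and put
$$\psi(\lambda)=b\lambda^\gamma,\qquad m=\frac2{\gamma-1},\qquad D=m+2=\frac{2\gamma}{\gamma-1}.$$
Let $(\zeta_s)_{0\le s\le\sigma}$ be an excursion of the height process with branching mechanism $\psi$, see \cite{DLG02}. It codes the stable tree through the pseudo-distance $d_\zeta(s,s')=\zeta_s+\zeta_{s'}-2\min_{[s,s']}\zeta$. Given $\zeta$, let $(Z_s)_{0\le s\le\sigma}$ be the continuous Gaussian process in $\R^d$ with mean $x$ whose coordinates are independent with covariance $\min_{[s,s']}\zeta$. We call $\omega=(\zeta,Z)$ a \emph{tour}, and $\rg=\{Z_s:0\le s\le \sigma\}$ its range. We write $\N_x$ for the resulting infinite measure on tours, and $\N^{(r)}_x$ for this measure conditioned on $\sigma=r$. Tours carry the topology of uniform convergence, which by \cite{MM} is equivalent to uniform convergence of the associated snakes. The setting of \cite{LGW} is $d=1$, $\psi(\lambda)=2\lambda^2$, $D=4$.

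By a \emph{cone} we mean a set $C=\{r\theta:r>0,\ \theta\in\Sigma\}$, where $\Sigma$ is a nonempty connected open subset of the unit sphere. No regularity is required. The function
$$u(x)=\N_x(\rg\not\subset C)$$
is the maximal nonnegative solution of $\frac12\Delta u=\psi(u)$ in $C$ (see \cite{Dy} and \cite[Chapter 4]{DLG02}). We always assume that $u\not\equiv0$, since otherwise the conditioning is void. Then $u$ is positive and homogeneous of degree $-m$, so that $V=\psi'(u)$ is homogeneous of degree $-2$. Let
\begin{equation}\label{mu}
\mu=\inf\Big\{\int_\Sigma(|\nabla f|^2+2Vf^2)\ :\ f\in C_c^\infty(\Sigma),\ \int_\Sigma f^2=1\Big\}>0
\end{equation}
be the principal eigenvalue of $-\Delta_\Sigma+2V$, and let $\phi$ be the positive eigenfunction with $\int_\Sigma\phi^2=1$. When $d=1$ we take $\Sigma=\{1\}$, $\mu=2V(1)$ and $\phi=1$. Define $p>0$ and $h$ by
$$p(p+d-2)=\mu,\qquad h(x)=|x|^p\,\phi(x/|x|).$$

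\begin{theorem}\label{main}
For every cone $C$ there exist a constant $\kappa\in(0,\infty)$ and a probability measure $\Nb^{(1)}$ such that, for every bounded continuous function $F$,
$$\N^{(1)}_x\big(F\,\ind_{\{\rg\subset C\}}\big)=\kappa\,h(x)\,\Nb^{(1)}(F)+o(|x|^p)\qquad\text{as }x\to0,\ x\in C.$$
In particular, for every $y\in C$,
$$\lim_{\vep\downarrow0}\vep^{-p}\,\N^{(1)}_0(\rg\subset C-\vep y)=\kappa\,h(y),\qquad
\lim_{\vep\downarrow0}\N^{(1)}_0(\,\cdot\mid\rg\subset C-\vep y)=\Nb^{(1)},$$
the second limit being a weak one. Under $\Nb^{(1)}$ we have $Z_0=0$ and $Z_s\in C$ for all $s\in(0,1)$.
\end{theorem}

The tour $\omega^{[s]}$ \emph{re-rooted} at $s$ is defined by $\zeta^{[s]}_r=d_\zeta(s,s\oplus r)$ and $Z^{[s]}_r=Z_{s\oplus r}-Z_s$, where $\oplus$ is addition modulo $\sigma$. When $d=1$, the minimum of $Z$ is attained $\N_0$-a.e.\ at a unique time $s_*$ (\cite[Proposition 2.5]{LGW}, \cite[Proposition 2.8]{ACM}).

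\begin{theorem}\label{half}
If $d=1$ and $C=(0,\infty)$, then $p=D$,
$$\kappa=\frac{(\gamma-1)^2}{3\gamma+1}\Big(\frac{b(\gamma-1)^2}{\gamma+1}\Big)^{1/(\gamma-1)},$$
and $\Nb^{(1)}$ is the law of $\omega^{[s_*]}$ under $\N^{(1)}_0$.
\end{theorem}

For $b=\gamma=2$ we recover $\kappa=2/21$ and Theorems 1.1 and 1.2 of \cite{LGW}.

In a general cone, the minimum should be replaced by a \emph{cone time}, that is, a time $s$ such that $Z_{s'}-Z_s\in C$ for all $s'\ne s$. There may be many such times, or none. We say that $C$ has the \emph{Vervaat property} if there is a finite measure $\ell(\omega,ds)$ on $[0,1]$, depending measurably on the tour, such that for all $F\ge0$
$$\Nb^{(1)}(F)=\N^{(1)}_0\Big(\int\ell(\omega,ds)\,F(\omega^{[s]})\Big).$$
Such a measure is carried by cone times. At the other extreme, we call $C$ \emph{singular} if some event that is invariant under re-rooting has probability $0$ under $\N^{(1)}_0$ and probability $1$ under $\Nb^{(1)}$. Finally, writing $\B(z,r)$ for the open ball, we say that $C$ has a \emph{thick complement} if there is $c>0$ such that $\B(z,r)\setminus C$ contains a ball of radius $cr$ for all $z\notin C$ and $r>0$. This holds for Lipschitz cones and for convex cones.

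\begin{theorem}\label{tri}
{\rm(i)} If $p<D$, then $C$ has the Vervaat property.

\noindent{\rm(ii)} If $p>D$, then $C$ is singular.

\noindent{\rm(iii)} Half-spaces have $p=D$ and have the Vervaat property. Every other cone with $p=D$ and a thick complement is singular.
\end{theorem}

By \eqref{mu}, $p$ decreases when $C$ is enlarged, and it decreases strictly if the added part has nonempty interior. Thus a planar wedge has the Vervaat property if and only if its angle is at least $\pi$, and half-spaces are the only convex cones that have it. We do not settle the case where $p=D$ and the complement is not thick.

We now compare these statements with earlier work. Abraham and Werner \cite{AW} studied the probability that a Brownian snake of fixed height avoids a point. For $C=\R^d\setminus\{0\}$ with $2\le d<D$, our formula reads $p(p+d-2)=D(D-d)$, and when $\gamma=2$ it gives back their exponents $2\sqrt2$ and $(\sqrt{17}-1)/2$. Discrete trees conditioned to stay positive or to avoid a point are considered in \cite{LG06,LG26}. For stable trees in dimension one, Archer, Carrance and M\'enard \cite{ACM} proved an upper bound of order $\vep^D$ for the mean mass lying within $\vep$ of the minimum, under a weighted excursion measure. By re-rooting invariance, Theorem \ref{half} gives the exact equivalent of this mean mass for trees of fixed size. We know of no earlier counterpart of Theorem \ref{main} for general cones, or of Theorem \ref{tri}, even for $\gamma=2$.

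The proof in \cite{LGW} relies on re-rooting at the minimum and on monotonicity in $\vep$. Neither is available in a general cone, and we work directly with trees of fixed mass. Several ingredients are borrowed. The passage to a Bessel process along a spine comes from \cite{AW,LGW}, and the spine leading to the minimum of the Brownian snake is described in \cite{LG15}. Separation of variables is the usual tool for Brownian motion in cones \cite{BS,Ga}, and the operator in \eqref{mu} appears in the Loewner--Nirenberg problem \cite{HJS}. Theorem \ref{tri} is inspired by the local time on cone points of planar Brownian motion \cite{LG87} and by size-biasing arguments \cite{LPP}. Its last part uses polarization, as in \cite{BT,BuS}.

Section 2 recalls the spinal decomposition and constructs the conditioned spine. Theorem \ref{main} is proved in Section 3. Section 4 contains the proofs of Theorem \ref{half} and of parts (i) and (ii) of Theorem \ref{tri}. Section 5 treats the critical exponent.

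\section{Preliminaries}

Throughout, $A=\{\rg\subset C\}$ and $H=\max\zeta$. The letters $K$ and $c$ denote positive constants which may change from line to line.

\subsection{Tours}

Let $\Theta_\lambda$ multiply positions by $\lambda$, heights by $\lambda^2$ and durations by $\lambda^D$. It maps $\N_x$ to $\lambda^m\N_{\lambda x}$ and $\N_x^{(r)}$ to $\N_{\lambda x}^{(\lambda^Dr)}$. We have $\N_x=\int n(r)\,\N^{(r)}_x\,dr$, where $n(r)$ is a constant times $r^{-1-1/\gamma}$ for $r>0$, and $n(r)=0$ for $r\le0$. Under $\N_0^{(1)}$, $\zeta$ is positive on $(0,1)$, and the tail estimates of \cite{DW} show that
\begin{equation}\label{moments}
H\text{ and }1/H\text{ have moments of all orders.}
\end{equation}

A \emph{marked tour} is a pair $\s=(\omega,s)$ with $s\in[0,\sigma]$. Its \emph{reversal} is $(\omega^{[s]},\sigma-s)$. If $\omega'$ is a tour, marked or not, $\s*\omega'$ is obtained by inserting $\omega'$ at time $s$, after raising it by $\zeta_s$ and translating it so that it starts from $Z_s$. These operations are continuous. Conversely, each excursion interval of $\zeta$ above a level $t$ yields a decomposition $\omega=\s^j*\omega^j$. We call $\omega^j$ a \emph{subtree above level} $t$, and $\s^j$ its \emph{base}. Subtrees keep their spatial positions.

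\subsection{The spinal decomposition}

Let $\mathbb F_y$ be the law of the forest obtained by concatenating the atoms of a Poisson measure with intensity $\ind_{[0,y]}(l)\,dl\,\N_0(d\omega)$ in the order of $l$. A \emph{bush} is a pair of forests, one on the left and one on the right. If $\gamma<2$, write $\psi(\lambda)=\int(e^{-\lambda y}-1+\lambda y)\,\pi(dy)$ and define a measure on bushes by
$$\Pi=\int\pi(dy)\int_0^ydy'\ \mathbb F_{y'}\otimes\mathbb F_{y-y'}.$$
If $\gamma=2$, a bush under $\Pi$ consists of a single tree, on the left or on the right, each with intensity $b\,\N_0$. In both cases, for every measurable set $E$ of tours,
\begin{equation}\label{bush}
\Pi(\text{some tree of the bush belongs to }E)=\psi'(\N_0(E)).
\end{equation}

Under $\PP_x$, let $B$ be a Brownian motion started from $x$, and let $(r_i,\beta_i)$ be the atoms of an independent Poisson measure with intensity $dr\,\Pi(d\beta)$. We call this data the \emph{spine}. Label the segment $[0,t]$ by $B$, and graft each bush $\beta_i$ with $r_i\le t$ at height $r_i$, translated by $B_{r_i}$. This gives a tour $\s_t$, marked at the top of the segment, whose duration we denote by $S_t$. Under $\PP_0$ the law of $\s_t$ is invariant under reversal, because $\Pi$ is symmetric.

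The Bismut decomposition (\cite[Lemma 3.4]{DLG05}, recalled in \cite[Section 3]{DLG09}), combined with the spatial displacements, states that for $G\ge0$
\begin{equation}\label{bismut}
\N_x\Big(\int_0^\sigma ds\,G(\omega,s)\Big)=\int_0^\infty dt\,\EE_x[G(\s_t)].
\end{equation}
In particular, the measure $\N_0(d\omega)\,ds$ is invariant under reversal. We call this \emph{re-rooting invariance}.

Apply \eqref{bismut} to $G(\s^j,\omega^j)/\sigma(\omega^j)$, where $\omega^j$ is the subtree above level $t$ that contains $s$. Splitting the spine at height $t$ and using \eqref{bismut} again, we get
\begin{equation}\label{level}
\N_x\Big(\sum_jG(\s^j,\omega^j)\Big)=\EE_x\big[\N_{B_t}(G(\s_t,\cdot))\big].
\end{equation}
Disintegrating with respect to $\sigma$ gives an identity for fixed $t$ and almost every value of $\sigma$. By scaling, for almost every $t$, and then for all $x$ and $G$,
\begin{equation}\label{level1}
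n(1)\,\N^{(1)}_x\Big(\sum_jG(\s^j,\omega^j)\Big)=\EE_x\big[n(1-S_t)\,\N^{(1-S_t)}_{B_t}(G(\s_t,\cdot))\big].
\end{equation}
We call $t\in(0,1]$ \emph{admissible} if \eqref{level1} holds at all the levels $2^{-k}t$, $k\ge0$. Almost every $t$ is admissible.

\subsection{Bessel processes}

Let $A_t=\{\rg(\s_t)\subset C\}$ and $q_t(x,dz)=\PP_x(B_t\in dz;A_t)$. By \eqref{bush},
$$\PP_x(A_t\mid B)=\ind_{\{B[0,t]\subset C\}}\exp\Big(-\int_0^tV(B_r)\,dr\Big).$$
For $z\in C$, put
$$k_t(z)=\frac{2^{1-p-d/2}}{\Gamma(p+d/2)}\,t^{-p-d/2}\,h(z)\,e^{-|z|^2/2t},\qquad
g(z)=\int_0^\infty k_t(z)\,dt=\frac{2\,h(z)\,|z|^{2-d-2p}}{2p+d-2}.$$

\begin{lemma}\label{kernel}
{\rm(i)} We have $q_th=h$. For every $a\ge0$ there is $K$ such that, for $x\in C$ and $0\le r\le t$,
$$\EE_x[|B_r|^a;A_t]\le K\,(|x|/\sqrt t)^p\,(|x|+\sqrt t)^a.$$
{\rm(ii)} For fixed $t$, the measure $|x|^{-p}q_t(x,dz)-\phi(x/|x|)\,k_t(z)\,dz$ tends to $0$ in total variation as $x\to0$.
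\end{lemma}

\proof Let $T_s$ be the semigroup of spherical Brownian motion killed at rate $V$ and upon leaving $\Sigma$. It is symmetric and dominated by the heat semigroup of the sphere, so it is compact and maps $L^2$ into $L^\infty$. It is irreducible, since $\Sigma$ is connected and $V$ is locally bounded. Hence its top eigenvalue $e^{-\mu s/2}$ is simple, $\phi$ is bounded, and
\begin{equation}\label{gap}
\|e^{\mu s/2}T_sf-\langle\phi,f\rangle\phi\|_\infty\le Ke^{-cs}\|f\|_\infty.
\end{equation}
In the skew-product decomposition, $|B|$ is a Bessel process $R$ of dimension $d$, and the angular part is an independent spherical Brownian motion run with the clock $\tau_t=\int_0^tR_r^{-2}dr$. Before $R$ hits $0$, the Bessel law of dimension $d+2p$ has density $(R_t/R_0)^pe^{-\mu\tau_t/2}$ with respect to that of dimension $d$ (\cite[Exercise XI.1.22]{RY}). Therefore, if $G$ is a functional of the path up to time $t$,
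\begin{equation}\label{skew}
\EE_x[G(|B|)f(B_t);A_t]=|x|^p\,E^{(d+2p)}_{|x|}\Big[G(R)\,R_t^{-p}\,e^{\mu\tau_t/2}\,T_{\tau_t}\big(f(R_t\,\cdot)\big)(x/|x|)\Big].
\end{equation}
Taking $f=h$ gives $q_th=h$. The bound in (i) follows from \eqref{gap}, the Cauchy--Schwarz inequality and
$$E^{(d+2p)}_{|x|}[R_t^{-2p}]\le E^{(d+2p)}_0[R_t^{-2p}]=Kt^{-p}.$$
As $x\to0$, $\tau_t\to\infty$ in probability by scaling, the law of $R_t$ converges in total variation, and $R_t^{-p}$ stays bounded in $L^2$. So (ii) follows from \eqref{gap} and \eqref{skew}. \cq

\subsection{The conditioned spine}

For $x\in C$, let $\QQ_x$ be the law of the spine which has density $\ind_{A_t}h(B_t)/h(x)$ with respect to $\PP_x$ up to each height $t$. Under $\QQ_x$ the process $B$ is Markov, and by \eqref{skew} its modulus is a Bessel process of dimension $d+2p$. Given $B$, the bushes are those atoms of an independent Poisson measure with intensity $dr\,\Pi(d\beta)$ which satisfy $B_r+\rg(\beta)\subset C$.

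By Lemma \ref{kernel}(ii), $k_tq_s=k_{t+s}$. So the probability densities $hk_t$ form an entrance law for $B$, for which $|B|$ is a Bessel process started from $0$. Adding the bushes by the same rule, we obtain a law $\QQ_0$ which is invariant under scaling. Let $\Xi_t$ be the distribution of $\s_t$ under the finite measure $h(B_t)^{-1}\QQ_0$. We say that $x\to0$ \emph{inside} $C$ if $\phi(x/|x|)$ stays bounded away from $0$.

\begin{lemma}\label{entrance}
{\rm(i)} As $x\to0$ inside $C$, $h(x)^{-1}\PP_x(\s_t\in\cdot\,;A_t)$ converges weakly to $\Xi_t$.

\noindent{\rm(ii)} The measure $\QQ_0$ is ergodic under $\Theta_2$.
\end{lemma}

\proof (i) By Lemma \ref{kernel}(ii), for each $\eta>0$ the law of $B_\eta$ under $\QQ_x$ converges in total variation to $hk_\eta$. We can thus couple $\QQ_x$ and $\QQ_0$ so that the spines agree above height $\eta$ with probability tending to $1$. The duration, height and range of $\s_\eta$ are small in probability when $\eta$ and $|x|$ are small, because $|B|$ is a Bessel process and the bushes are a subfamily of a fixed Poisson family. Hence the law of $\s_t$ under $\QQ_x$ converges to its law under $\QQ_0$. The weight $1/h(B_t)$ is continuous. Its expectations converge by Lemma \ref{kernel}(ii), so it is uniformly integrable, and (i) follows.

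(ii) Let $G$ be an event depending on the spine above a height $\eta>0$. Under $\QQ_0$, $B_t\to0$ and the law of $B_t/|B_t|$ does not depend on $t$. The same convergence in total variation then shows that the conditional probability of $G$ given $\s_t$ tends in probability to $\QQ_0(G)$ as $t\to0$. So the germ $\sigma$-field at height $0$ is trivial, and this implies that $\Theta_2$ is mixing. \cq

\section{Conditioning of trees in a cone}

This section is devoted to the proof of Theorem \ref{main}. We cut the tree at a small level $t$ and apply \eqref{level1}. Two lemmas are needed. The first one gives continuity for the part above the cut, whatever the boundary of $C$. The second one discards the trees that are too short to be cut.

\begin{lemma}\label{cont}
The mapping $(r,z)\mapsto\N^{(r)}_z(\,\cdot\,;A)$ is weakly continuous on $(0,\infty)\times C$.
\end{lemma}

\proof We first show that $f(z)=\N^{(1)}_z(A)$ is continuous. On $\{\zeta_{1/2}>\eta\}$, write $\omega=\s*\omega'$, where $\omega'$ is the subtree above level $\eta$ that contains the time $1/2$. Given $\zeta$, the initial point of $\omega'$ is Gaussian with mean $z$ and is independent of the increments of $\omega'$. So $f_\eta(z)=\N^{(1)}_z(\zeta_{1/2}>\eta,\ \rg(\omega')\subset C)$ is continuous. As $\eta\to0$ the base $\s$ shrinks to the root. Hence $f_\eta\to f$ locally uniformly in $C$, and $f$ is continuous.

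Now realize all the laws $\N_z^{(r)}$ by scaling and translating one tour with law $\N^{(1)}_0$. The event $A$ becomes $\{r^{-1/D}z+\rg\subset C\}$. Its indicator is lower semicontinuous in $(r,z)$ and has a continuous expectation, so it is continuous in $L^1$. The lemma follows. \cq

\begin{lemma}\label{short}
For all $x\in C$ and all admissible $t$, we have $\N^{(1)}_x(A,\,H\le4t)\le Kt\,|x|^p$.
\end{lemma}

\proof By summing over the levels $2^{-k}t$, it is enough to bound $\N^{(1)}_x(A,\,2t<H\le4t)$. On this event some subtree above level $t$ has height in $(t,3t]$. Put $w_t(r)=n(r)\,\N_0^{(r)}(t<H\le3t)$. By \eqref{level1},
$$n(1)\,\N^{(1)}_x(A,\,2t<H\le4t)\le\EE_x[w_t(1-S_t);\,A_t,\,H(\s_t)\le4t].$$
By scaling and \eqref{moments}, for every integer $k\ge1$,
$$w_t(r)=t^{1-D}w_1(rt^{-D/2})\le Kt^{1-D}(1+rt^{-D/2})^{-k}.$$
Since $(1+a)(1+a')\ge a+a'$ for $a,a'\ge0$, we deduce that
$$w_t(1-S_t)\le Kt^{1-D+kD/2}\,(1+S_tt^{-D/2})^k.$$

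Given $B$ and $A_t$, the bushes are a thinning of the original Poisson family. So $S_t\ind_{\{H(\s_t)\le4t\}}$ is stochastically bounded by the total duration $S'_t$ of the bushes with height at most $4t$ in the unthinned family on $[0,t]$. By scaling, $S'_tt^{-D/2}$ has the law of $S'_1$.

The variable $S'_1$ has all its moments. Indeed, $\N_0(\sigma^j;H\le4)<\infty$ for all $j\ge1$ by \eqref{moments}, which settles the case $\gamma=2$. For $\gamma<2$, the moment formula for Poisson sums gives
$$\Pi(\sigma^j;H\le4)\le K\int\pi(dy)\,y^2(1+y)^j\,e^{-y\N_0(H>4)}<\infty.$$
Using Lemma \ref{kernel}(i), we arrive at the bound $K|x|^p\,t^{1-D+(kD-p)/2}$. It remains to take $k$ large. \cq

\noindent{\bf Proof of Theorem \ref{main}:} Fix an admissible $t$. Let $\chi:\R_+\to[0,1]$ be continuous, equal to $0$ on $[0,3t]$ and to $1$ on $[4t,\infty)$. Put $Y_a(\omega)=\int_0^\sigma(\zeta_s-a)^+ds$, so that $Y_{2t}(\omega)=\sum_jY_t(\omega^j)$, where the sum runs over the subtrees above level $t$. For a bounded continuous $F$, define
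$$G(\s,\omega')=\Big(\frac{F\,\chi(H)}{Y_{2t}}\Big)(\s*\omega')\;Y_t(\omega').$$
Then $F\chi(H)=\sum_jG(\s^j,\omega^j)$. On pairs for which the mark of $\s$ has height $t$, the function $G$ is continuous and $|G|\le\|F\|_\infty\ind_{\{H(\omega')>t\}}$. By \eqref{level1},
$$\N_x^{(1)}(F\chi(H);A)=\EE_x[\Phi(\s_t);A_t],\qquad
\Phi(\s)=\frac{n(1-\sigma(\s))}{n(1)}\,\N_{z}^{(1-\sigma(\s))}(G(\s,\cdot);A),$$
where $z$ is the position of the mark of $\s$. By \eqref{moments}, $n(r)\N_0^{(r)}(H>t)$ is bounded and tends to $0$ as $r\to0$. Together with Lemma \ref{cont}, this shows that $\Phi$ is bounded, and continuous on $\{z\in C\}$.

Define a finite measure $\nu_t$ by $\nu_t(F)=\Xi_t(\Phi)$. We claim that
$$\N_x^{(1)}(F\chi(H);A)=h(x)\,\nu_t(F)+o(|x|^p).$$
Along sequences tending to $0$ inside $C$, this is Lemma \ref{entrance}(i). Along sequences with $\phi(x/|x|)\to0$, both sides are $o(|x|^p)$ by Lemma \ref{kernel}(ii). The claim follows by extracting subsequences.

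By Lemma \ref{short}, removing $\chi(H)$ changes the left-hand side by at most $Kt\|F\|_\infty|x|^p$. Hence $(\nu_t)$ is a Cauchy family in total variation as $t\to0$. Writing its limit as $\kappa\,\Nb^{(1)}$, we get the expansion in the theorem.

We must check that $\kappa>0$. Clearly $\kappa\ge\nu_t(1)$. For small $t$ we have $\QQ_0(S_t<1/2)>0$, and $\N_0^{(r)}(H>4t)>0$ for $r\ge1/2$. Also $\N^{(r)}_z(A\mid\zeta)>0$ for $z\in C$, because a continuous centered Gaussian process stays in any ball around $0$ with positive probability. Thus $\nu_t(1)>0$. Finally, under each $\nu_t$ we have $Z_0=0$ and $Z_s\in C$ for $0<s<1$, so the same holds under $\Nb^{(1)}$. \cq

\section{Re-rooting of conditioned trees}

\subsection{The marked measure}

Define $\Nb^{(r)}$ from $\Nb^{(1)}$ by scaling, and put $\Nb=\kappa\int n(r)\,r^{-p/D}\,\Nb^{(r)}dr$. Let $\M$ be the image of $\Nb(d\omega)\,ds$ under reversal. Under $\M$ the mark is a cone time. We write $Z(\s)$ for the position of the mark of $\s$.

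\begin{proposition}\label{gibbs}
The measure $\Nb(d\omega)\,ds$ is equal to $\int_0^\infty\Xi_t\,dt$. Under $\M$, the variable $-Z(\s)$ has density $g$. For every $t>0$, the restriction of $\M$ to $\{\zeta_s>t\}$ is the distribution of $\s_t*\s'$ under
\begin{equation}\label{G}
\PP_0(d\s_t)\,\M(d\s')\,\ind\{\rg(\s_t)\subset B_t+Z(\s')+C\}.
\end{equation}
\end{proposition}

\proof Apply \eqref{bismut} to $G\ind_A$, where $G$ is bounded, continuous, and vanishes unless $\sigma$ and $\zeta_s$ lie in a compact subset of $(0,\infty)$. Divide by $h(x)$ and let $x\to0$ along a ray. Theorem \ref{main} and Lemma \ref{entrance}(i) give the limits of the two sides. Dominated convergence applies, since $\N_x^{(r)}(A)\le K|x|^pr^{-p/D}$ and $\PP_x(A_t)\le K|x|^pt^{-p/2}$. This proves the first assertion. The second follows because the position of the mark has density $k_t$ under $\Xi_t$.

By the Markov property, $\Xi_{t'+t}$ is the distribution of $\s'*\s_t$ under
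$$\Xi_{t'}(d\s')\,\PP_0(d\s_t)\,\ind\{Z(\s')+\rg(\s_t)\subset C\}.$$
Integrate in $t'$ and reverse. Reversal exchanges the order of the two factors and preserves the law of $\s_t$ under $\PP_0$, which gives \eqref{G}. \cq

Take the Lebesgue decomposition with respect to $\N_0^{(1)}$ of the law of $\omega^{[U]}$, where $\omega$ has law $\Nb^{(1)}$ and $U$ is uniform on $[0,1]$. Disintegrate the mark $1-U$, and extend to all durations by scaling. We obtain a scale-invariant $\N_0$-null set $E$, and finite measures $\ell(\omega,ds)$ carried by cone times, such that
\begin{equation}\label{leb}
\M=\N_0(d\omega)\,\ell(\omega,ds)+\ind_E(\omega)\,\M.
\end{equation}
Under $\Theta_\lambda$ the measure $\ell$ is multiplied by $\lambda^{D-p}$. We extend $\ell$ by translation to tours with any initial point.

If $\M(E)=0$, then $C$ has the Vervaat property, with the measure $\ell/\kappa$. If $\ell=0$ a.e., then $C$ is singular. Indeed, the event $\{\omega^{[s]}\in E\text{ for a.e. }s\}$ then has full $\Nb^{(1)}$-measure, and it is $\N_0^{(1)}$-null by re-rooting invariance and scaling.

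\subsection{Re-rooting at the minimum}

\noindent{\bf Proof of Theorem \ref{half}:} The equation for $u$ gives $u(x)=ax^{-m}$ with $ba^{\gamma-1}=m(m+1)/2$. Hence $\mu=\gamma m(m+1)=D(D-1)$ and $p=D$.

Let $\M'$ be the distribution of $(\omega,s_*)$ under $\N_0$. The time $s_*$ belongs to a subtree $\omega^j$ exactly when the range of the base $\s^j$ lies strictly above the minimum of $\omega^j$. So, by \eqref{level}, $\M'$ also satisfies the last assertion of Proposition \ref{gibbs}. The density of $-Z(\s)$ is $-u'(z)=ma\,z^{1-D}$ under $\M'$, and it is $g(z)=2z^{1-D}/(2D-1)$ under $\M$. Put
$$\kappa_0=\frac2{(2D-1)\,m\,a}.$$

For a marked tour with $\zeta_s>t$, let $\s^{(t)}$ be the base of the subtree above level $t$ that contains the mark. By \eqref{G}, the pair $(\s^{(t)},Z(\s))$ has the same distribution on $\{\zeta_s>t\}$ under $\M$ and under $\kappa_0\M'$. Restrict both measures to $\{Z(\s)<-\delta\}$, where they are finite. Since $\s^{(t)}$ is a function of $\s^{(t+\eta)}$, subtraction shows that $\s^{(t)}$ has the same distribution under both measures on $\{t<\zeta_s\le t+\eta\}$.

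Under both measures the mark is a cone time. So $\zeta_s>0$, no other time is at $d_\zeta$-distance $0$ from $s$, and consequently $\s^{(t)}\to\s$ as $t\uparrow\zeta_s$. Summing over $t=\eta,2\eta,\ldots$ and letting $\eta$ and $\delta$ tend to $0$, we get $\M=\kappa_0\M'$.

Re-rooting at the mark now gives $\Nb(\sigma F)=\kappa_0\,\N_0(F(\omega^{[s_*]}))$. By scaling, $\kappa=\kappa_0$ and $\Nb^{(1)}$ is the law of $\omega^{[s_*]}$ under $\N_0^{(1)}$. Substituting the values of $a$, $m$ and $D$ gives the stated constant. \cq

\noindent{\bf Remark.} Let $C=\{x_1>0\}\subset\R^d$. Given $\zeta$ and the first coordinate of $Z$, the other coordinates are independent centered Gaussian processes whose increments have variance $d_\zeta$. This property is preserved by the conditioning, by weak limits, and by re-rooting at the minimum of the first coordinate. So Theorem \ref{half} shows that half-spaces have $p=D$ and have the Vervaat property.

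\subsection{The case $p<D$}

Fix $y\in C$ and let $x=\vep y$ with $|x|\le1$. The functional
$$L_x=\frac1{h(x)}\int_0^\sigma ds\,\ind\{x+\rg-Z_s\subset C\}$$
measures the set of approximate cone times. It is invariant under translation and re-rooting.

\begin{lemma}\label{second}
If $p<D$, then for every $M>2$ there is $K$ such that $\N_x(L_x;\,A,\,2<H<M)\le Kh(x)$.
\end{lemma}

\proof Let $A'_t=\{x+\rg(\s_t)-B_t\subset C\}$. By \eqref{bismut}, we must show that
$$\int_0^Mdt\,\PP_x(A_t\cap A'_t,\,H(\s_t)>2)\le K|x|^{2p}.$$
Keep the constraint $A_t$ only on the lower half of the spine, and the constraint $A_t'$ only on the upper half. These two events are independent, and by reversal each has probability $\PP_x(A_{t/2})$. Lemma \ref{kernel}(i) then takes care of $t\in[1,M]$.

If $t<1$, some bush has height greater than $1$. Reversal exchanges $A_t$ and $A'_t$, so at the cost of a factor $2$ we may assume that this bush is on the lower half. By the Palm formula, the integrand is at most
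\begin{equation}\label{palm}
2\,\PP_x(A_{t/2})\int_0^{t/2}dr\,\EE_x[e(B_r);A_{t/2}],
\end{equation}
where $e(z)=\Pi(z+\rg(\beta)\subset C,\ H(\beta)>1)$. Put $w(z)=\N_z(A,\,H>1)$. By \eqref{bush} and the concavity of $\psi'$,
$$e=\psi'(u+w)-\psi'(u)\le Ku^{\gamma-2}w.$$
Formula \eqref{level} at level $1/2$ gives $w(z)\le K|z|^p$.

We also have $u(z)\ge c|z|^{-m}$. To see this, choose $t_0$ such that $\PP_z(A_{t_0})\le1/2$ whenever $|z|=1$. By \eqref{bismut}, $u(z)\ge\EE_z[1/S_{t_0+1};A_{t_0}^c]$. This is bounded below for $|z|=1$, as the law of $S_{t_0+1}$ does not depend on $z$.

Therefore $e(z)\le K|z|^{m-2+p}$. By Lemma \ref{kernel}(i), \eqref{palm} is at most $K|x|^{2p}t^{(m-p)/2}$ when $t\ge|x|^2$. This is integrable at $0$ precisely because $p<m+2$. When $t<|x|^2$, \eqref{palm} is at most $Kt|x|^{m-2+p}$, which contributes $K|x|^{D+p}\le K|x|^{2p}$. \cq

\noindent{\bf Proof of Theorem \ref{tri}(i):} For a set $O$ of tours started from $0$, let
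$$\Psi_O=\ind_{\{2<H<M\}}\,\frac1\sigma\int_0^\sigma ds\,\ind_O(\omega^{[s]}).$$
If $O$ is open, $\Psi_O$ is lower semicontinuous. By Theorem \ref{main} and Fatou's lemma,
$$\Nb(\Psi_O)\le\liminf_{\vep\to0}h(x)^{-1}\N_x(\Psi_O;A).$$
By Lemma \ref{second}, the event $\{L_x>N\}$ contributes at most $K/N$. By re-rooting invariance, the event $\{L_x\le N\}$ contributes at most $\N_0(\sigma^{-1}L_x;\,O,\,L_x\le N)$. Thus
$$\Nb(\Psi_O)\le K/N+N\,\N_0(\sigma^{-1};O).$$
The measure $\sigma^{-1}\N_0$ is finite, hence outer regular, on each set $\{\sigma>\delta\}$. It follows that $\Nb(\Psi_E)=0$ for the null set $E$ of \eqref{leb}. Letting $M\to\infty$ and using the scale invariance of $E$, we get $\M(E)=0$. \cq

\subsection{The case $p>D$}

\noindent{\bf Proof of Theorem \ref{tri}(ii):} We count the times that behave like cone times at most scales. Fix $\delta\in(0,1)$ with $(1-\delta)^2p>D$. For an integer $\lambda\ge2$, put $t_j=\lambda^{-2j}$. Consider a marked tour $(\omega,s)$ started from $0$ with $\zeta_s\ge1$. Say that the scale $j\ge1$ is \emph{good} if both of the following hold:
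\begin{itemize}
\item the ancestor of $s$ at height $t_j$ has a position of norm at most $\lambda^\delta\sqrt{t_j}$;
\item $Z_{s'}\in C$ for all $s'$ such that $\min_{[s,s']}\zeta\in[t_j,t_{j-1}]$.
\end{itemize}
Let $G_n$ be the set of marked tours with $1\le\zeta_s\le5$ for which at least $(1-\delta)n$ of the scales $1,\dots,n$ are good. The functional
$$J_n(\omega)=\int_0^\sigma ds'\int_0^\sigma ds\,\ind_{G_n}(\omega^{[s']},s)$$
is invariant under re-rooting. Let $E'$ be the set of tours for which $\limsup_n\lambda^{Dn}J_n>0$ for some integer $\lambda\ge\lambda_0$, where $\lambda_0$ is chosen below.

\smallskip\emph{Step 1: $\N_0(E')=0$.} Under $\PP_0$, given the spine up to height $t_j$, the scale $j$ is good with probability at most $K\lambda^{-(1-\delta)p}$, by Lemma \ref{kernel}(i). Take a union bound over the possible sets of good scales, and use re-rooting invariance and \eqref{bismut}. If $\lambda_0$ is large enough and $\lambda\ge\lambda_0$, we get
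$$\N_0(J_n/\sigma)\le4\cdot2^n\big(K\lambda^{-(1-\delta)p}\big)^{(1-\delta)n}\le4\cdot2^{-n}\lambda^{-Dn}.$$
Hence $\lambda^{Dn}J_n\to0$, $\N_0$-a.e.

\smallskip\emph{Step 2: $\QQ_0(\s_t\in E')=1$ for $t\ge3$.} Fix $\eta>0$. Call $j$ \emph{safe} if $\sup_{r\le2t_j}|B_r|\le\frac12\lambda^\delta\sqrt{t_j}$ and if the part of the spine between heights $t_j/2$ and $2t_{j-1}$, bushes included, is at distance more than $\sqrt{t_j}/M$ from $C^c$. By scaling, the probability that $j$ is not safe does not depend on $j$. It is at most $\eta\delta/2$ if we choose $\lambda\ge\lambda_0$ large and then $M$ large.

Increasing $M$, we may also assume that, with probability at least $1-\eta$, the tour $\s_{t_n}$ has height at most $Mt_n$, range in $\B(0,M\sqrt{t_n})$ and duration at least $\lambda^{-Dn}/M$. By Markov's inequality, with probability at least $1-2\eta$ these three bounds hold and at most $\delta n/2$ of the scales $1,\dots,n$ are not safe.

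On this event, re-root $\s_t$ at any time $s'$ belonging to $\s_{t_n}$. Mark any time $s$ with $\zeta_s\le4$ that lies in a bush grafted between heights $2$ and $3$. The re-rooting shifts all positions by at most $M\sqrt{t_n}$, and it shifts the heights along the spine above $t_n$ by at most $Mt_n$. So every safe scale $j\le n-j_0$ is good for the new marked tour, where $j_0$ depends only on $\lambda$ and $M$. For large $n$, this marked tour therefore belongs to $G_n$.

The set of such times $s$ has a positive measure $X$ which does not depend on $n$, and we obtain $\lambda^{Dn}J_n\ge X/M$. By Fatou's lemma this holds for infinitely many $n$ with probability at least $1-2\eta$. Since $\eta$ is arbitrary, Step 2 is complete.

\smallskip By Proposition \ref{gibbs} and the invariance of $E'$ under re-rooting, $\M$ gives no mass to $\{\omega\notin E',\ \zeta_s\ge3\}$. In view of Step 1, $\ell(\omega,\{s:\zeta_s\ge3\})=0$ for $\N_0$-a.e.\ $\omega$. By scaling, $\ell=0$ a.e. \cq

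\section{The critical exponent}

Half-spaces were treated in the remark of subsection 4.2. The rest of Theorem \ref{tri}(iii) follows from Propositions \ref{anti} and \ref{two} below, which distinguish whether a tour can have two cone times. Both use the following locality property of the measure $\ell$ in \eqref{leb}.

\begin{lemma}\label{local}
Let $t>0$. For $\N_0$-a.e.\ $\omega$ and every subtree $\omega^j$ above level $t$, the restriction of $\ell(\omega,\cdot)$ to the time interval of $\omega^j$ is $\ell(\omega^j,\cdot)$ restricted to the times $s$ such that $\rg(\s^j)\subset Z_s+C$.
\end{lemma}

\proof Identify $(\omega,j)$ with $(\s^j,\omega^j)$, translating $\omega^j$ to the origin. By \eqref{level}, the product of $\N_0$ with the counting measure in $j$ becomes $\PP_0\otimes\N_0$. Consider $\M$ on $\{\zeta_s>t\}$, and let $j$ be the subtree containing the mark. We compute in two ways the part of this measure whose $(\omega,j)$-marginal is absolutely continuous. By \eqref{leb}, it is given by the kernel $\ell(\omega,ds)$. By \eqref{G}, with \eqref{leb} applied to $\s'$, it is given by the kernel $\ell(\omega^j,ds)\,\ind\{\rg(\s^j)\subset Z_s+C\}$. The two kernels must agree almost everywhere. \cq

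\subsection{Cones disjoint from their opposite}

\begin{proposition}\label{anti}
If $C\cap(-C)=\varnothing$, then $p\ge D$. If moreover $p=D$ and $C$ has a thick complement, then $C$ is a half-space.
\end{proposition}

\proof \emph{Step 1: the inequality.} Two distinct cone times $s,s'$ would give $Z_{s'}-Z_s\in C\cap(-C)$. So $\ell(\omega,\cdot)$ is a multiple of a Dirac mass. Suppose that $p<D$, so that $\M=\N_0\otimes\ell$. Under $\QQ_0$, let $X_t$ be the total mass of $\ell$ for the reversal of $\s_t$. By Proposition \ref{gibbs} and Lemma \ref{local}, for almost every $(t,t')$ we have $X_{t+t'}=X_{t'}\in(0,\infty)$ a.s. But $X_{\lambda^2t}$ has the law of $\lambda^{D-p}X_t$, which is a contradiction.

From now on we assume that $p=D$, that the complement is thick, and that $d\ge2$ (there is nothing to prove if $d=1$).

\smallskip\emph{Step 2: polarization.} Let $P$ be an open half-space with $0\in\partial P$, and let $\bar x$ be the reflection of $x$ in $\partial P$. The polarization $f^*$ of a function $f$ is defined by $f^*(x)=f(x)\vee f(\bar x)$ and $f^*(\bar x)=f(x)\wedge f(\bar x)$ for $x\in\overline P$. Sets are polarized through their indicators. The set $C^*$ is open and disjoint from $-C^*$. Let $u^\dagger(x)=\N_x(\rg\not\subset C^*)$ and $V^\dagger=\psi'(u^\dagger)$. The functions $u$ and $u^\dagger$ are infinite outside $C$ and $C^*$ respectively.

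For nonnegative functions, write $f\preceq f'$ if for all $x\in P$
$$f'(x)\ge\max\{f(x),f(\bar x),f'(\bar x)\},\qquad f'(x)+f'(\bar x)\ge f(x)+f(\bar x).$$
This relation is preserved by products, by the rearrangement inequality for pairs. It is also preserved by the heat semigroup, because $|x-y|\le|x-\bar y|$ for $x,y\in P$. If $\Gamma\subset C$ is compact, then $\ind_\Gamma\preceq\ind_{\Gamma^*}$. By induction on the finite tree spanned by times $s_1,\dots,s_k$, the functions
$$x\mapsto\N_x(Z_{s_1},\dots,Z_{s_k}\in\Gamma\mid\zeta)\quad\text{and}\quad x\mapsto\N_x(Z_{s_1},\dots,Z_{s_k}\in\Gamma^*\mid\zeta)$$
are in the same relation. Let the times become dense, let $\Gamma$ exhaust $C$, take complements and integrate over $\zeta$. We get, for $x\in P$,
$$u^\dagger(x)\le\min\{u(x),u(\bar x),u^\dagger(\bar x)\},\qquad u^\dagger(x)+u^\dagger(\bar x)\le u(x)+u(\bar x).$$
Since $\psi'$ is increasing and concave, the same inequalities hold for $V^\dagger$ and $V$.

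Extend $\phi$ by $0$ outside $\Sigma$. The preceding inequalities give, for $x\in P$ on the sphere,
$$V^\dagger(x)\phi^*(x)^2+V^\dagger(\bar x)\phi^*(\bar x)^2\le V(x)\phi(x)^2+V(\bar x)\phi(\bar x)^2.$$
Thickness makes every point of $\partial\Sigma$ regular, so $\phi=e^{\mu/2}T_1\phi$ is continuous on the whole sphere. Then $\phi^*$ is continuous, $\{\phi^*>0\}=\Sigma^*$, and $\phi^*$ has the same $L^2$ norm and the same Dirichlet integral as $\phi$. So its Rayleigh quotient for $-\Delta+2V^\dagger$ on $\Sigma^*$ is at most $\mu=D(D+d-2)$. By Step 1, applied to each component of $C^*$, no smaller value is possible. Therefore
\begin{equation}\label{eigen}
-\Delta\phi^*+2V^\dagger\phi^*=\mu\phi^*\quad\text{in }\Sigma^*.
\end{equation}

\emph{Step 3: the equality case.} The set $O=\Sigma^*\cap P$ is connected, since it is obtained by folding $\Sigma$ onto a closed hemisphere and removing the equator. On $O$, put
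$$w(x)=\phi^*(x)-\phi^*(\bar x)=|\phi(x)-\phi(\bar x)|.$$
If $w(x)=0$, then $\bar x\in\Sigma^*$, and near $x$ equation \eqref{eigen} gives
$$-\Delta w+2V^\dagger w=\mu w+2\big(V^\dagger(\bar x)-V^\dagger(x)\big)\phi^*(\bar x)\ge0.$$
By the strong maximum principle, $w$ vanishes near $x$. So either $w\equiv0$ or $w>0$ on $O$. In both cases $\phi(x)-\phi(\bar x)$ does not change sign on $P$.

Let $\theta_0$ be a maximum point of $\phi$. It follows that $\phi(x)\ge\phi(\bar x)$ on $P$ whenever $\theta_0\in P$. If $\theta\in\Sigma$ had $\theta\cdot\theta_0<0$, the choice $P=\{x:x\cdot\theta<0\}$ would give $\phi(-\theta)\ge\phi(\theta)>0$, contrary to $C\cap(-C)=\varnothing$. So $\Sigma$ is contained in the open hemisphere centered at $\theta_0$. The corresponding half-space has a smaller potential and the same eigenvalue $\mu$. Hence $\phi$ is its principal eigenfunction, which is positive on the whole hemisphere. Thus $\Sigma$ is that hemisphere. \cq

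\subsection{Cones that meet their opposite}

\begin{lemma}\label{far}
Suppose that $C$ has a thick complement. For almost every $x\in C$, the range of the infinite spine is $\QQ_x$-a.s.\ at a positive distance from $C^c$.
\end{lemma}

\proof Let $\delta_k$ be the distance to $C^c$ of the part of the spine between heights $4^k$ and $4^{k+1}$, bushes included. We have
$$\QQ_0(\delta_0\le\eta)=\EE_0\Big[\int dz\,k_1(z)\,h(z+B_3)\,\ind\{0<\dist(z,F)\le\eta\}\Big],\qquad F=C^c-\rg(\s_3).$$
The closed set $F$ is a union of translates of $C^c$, so it is thick with the same constant. Hence there is an integer $N$ such that any cube, when divided into $N^d$ equal subcubes, has one subcube disjoint from $\partial F$. Iterating, we see that the $\eta$-neighborhood of $\partial F$ has volume at most $K\eta^c$ in every unit cube. Since $k_1$ has Gaussian decay and $h(z)\le K|z|^p$, we get $\QQ_0(\delta_0\le\eta)\le K\eta^c$.

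By scaling, $\QQ_0(\delta_k\le1)\le K2^{-ck}$. The Borel--Cantelli lemma gives $\inf_{k\ge0}\delta_k>0$ a.s. We conclude with the Markov property at height $1$. \cq

\begin{proposition}\label{two}
If $p=D$, $C\cap(-C)\ne\varnothing$ and $C$ has a thick complement, then $C$ is singular.
\end{proposition}

\proof Suppose that $\N_0\otimes\ell\ne0$. Under $\QQ_0$, enumerate all the trees $\omega_i$ of all the bushes, and let $r_i$ be the height at which $\omega_i$ is grafted. Let $\rg_i$ be the range of the infinite spine with $\omega_i$ removed, and put
$$Y_i=\ell\big(\omega_i,\{s:\rg_i\subset B_{r_i}+Z_s(\omega_i)+C\}\big).$$

\emph{Step 1: with positive probability, $\sum_{r_i<t}Y_i<\infty$ for some $t$.} Call a tour \emph{regular} if it satisfies the conclusion of Lemma \ref{local} at almost every level. This holds $\N_0$-a.e., so almost surely all the $\omega_i$ are regular. Since $\M\ge\N_0\otimes\ell$, Proposition \ref{gibbs} shows that, for some $t$, the reversal $\tilde\omega$ of $\s_t$ is regular with positive probability. On that event, apply Lemma \ref{local} both to $\tilde\omega$ and to $\omega_i$, at levels decreasing to the root of $\omega_i$. We find that $\ell(\tilde\omega,\cdot)$ gives mass at least $Y_i$ to the time interval of $\omega_i$, whenever $r_i<t$. As $\ell(\tilde\omega,\cdot)$ is finite, Step 1 follows.

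Since $p=D$, the masses $Y_i$ are unchanged by scaling. By Lemma \ref{entrance}(ii), the sums of the $Y_i$ over $4^{-k-1}\le r_i<4^{-k}$ form a stationary ergodic sequence. Step 1 then forces all the $Y_i$ to vanish almost surely. We now contradict this.

\smallskip\emph{Step 2: steering the spine.} Since $\ell$ is carried by cone times, there are $\xi\in C$ and $\varrho>|\xi|$ such that, for every $\eta>0$, $\N_0\otimes\ell$ gives positive mass to
$$W_\eta=\{(\omega,s):\rg\subset\B(0,\varrho),\ |Z_s+\xi|<\eta\}.$$
Choose $z\in C\cap(-C)$ with $\B(z,3\varrho)\subset C$, and $\vep>0$ with $\B(0,2\vep)\subset z+C$. The open set $C\cap(z+C)$ contains the points $rz$ for $r>0$, $r\ne1$. It also contains the connected sets $C\cap\B(0,\vep)$, $z+(C\cap\B(0,3\varrho))$ and $\B(rz,r\varrho)$ for $r\ge2$. All these sets therefore lie in a single component $U$, which contains $z+\xi$.

For small $t_0$, with positive $\QQ_0$-probability, $\s_{t_0}$ stays in $\B(0,\vep)$ and $B_{t_0}$ lies in some fixed compact set $\Gamma_0\subset U$. By Lemma \ref{far} and scaling, for large $r$ there is a compact set $\Gamma_1\subset\B(rz,r\varrho)$ of positive volume with the following property. Started from any point of $\Gamma_1$, the conditioned spine stays forever at distance more than $|z|+1$ from $C^c$, with positive probability.

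Let $U_1$ be a connected open set, relatively compact in $U$, containing $\Gamma_0$, $\Gamma_1$ and $z+\xi$. Choose $\eta<\min(\varrho,1/2)$ so small that $U_1\cup\B(0,\vep)\subset z'+C$ whenever $|z'-z|<2\eta$. Start the spine from a point of $\Gamma_0$. With positive probability, it stays in $U_1$ with its bushes up to height $3$, $B$ stays in $\B(z+\xi,\eta)$ during $[1,2]$, and $B_3\in\Gamma_1$. This holds under $\PP_x$ because $U_1$ is a domain in which the rate of exiting bushes is locally bounded, and hence it holds under $\QQ_x$.

By the Markov property, the following event has positive $\QQ_0$-probability: the range of the infinite spine lies in $z'+C$ for all $z'\in\B(z,2\eta)$, and $B_r\in\B(z+\xi,\eta)$ for all $r\in[t_0+1,t_0+2]$.

\smallskip\emph{Step 3: adding one tree.} On this event, take $r\in[t_0+1,t_0+2]$ and $(\omega,s)\in W_\eta$. Then
$$B_r+\rg(\omega)\subset\B(z,3\varrho)\subset C,\qquad B_r+Z_s\in\B(z,2\eta).$$
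Apply the Palm formula, first to the bushes and then to the trees of a bush. The selected tree has distribution $\N_0$. The other trees of its bush are absent if $\gamma=2$, and have distribution $\int y^2\pi(dy)\,\mathbb F_y$ if $\gamma<2$. So, on a set of positive measure, they stay in any prescribed ball around $B_r$. It follows that $\sum_iY_i$ has positive expectation under $\QQ_0$.

This contradiction shows that $\ell=0$ a.e., so $C$ is singular. The proof of Theorem \ref{tri} is complete. \cq

\end{document}
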